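\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Oscillation of plurisubharmonic functions]{Mean-value inequality and upper oscillation of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using only the mean-value inequality and the maximum principle on a strip, we give a short proof of the oscillation theorem of Chen and Wang: plurisubharmonic functions have locally bounded upper oscillation on polydiscs of finite type, the type condition cannot be dropped, and in the Lelong class a uniform bound holds on all polydiscs. The same argument lowers their constant $3^n$ for the Lelong class to $\sqrt e\,\log(4n+2)$, which has the optimal order of growth.
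\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb C^n$ be a domain. We write $PSH(\Omega)$ for the plurisubharmonic (psh) functions on $\Omega$ other than $-\infty$. Such a function $\phi$ is locally integrable and locally bounded above, and
\begin{equation}\label{eq:mean}
\phi(w)\le \phi_Q:=\frac1{|Q|}\int_Q\phi
\end{equation}
for each polydisc $Q\subset\subset\Omega$ centered at $w$. Volumes and integrals refer to Lebesgue measure. The \emph{mean oscillation} and the \emph{upper oscillation} of $\phi$ on an open set $S\subset\subset\Omega$ are
$$
MO_S(\phi):=\frac1{|S|}\int_S|\phi-\phi_S|,\qquad UO_S(\phi):={\sup}_S\,\phi-\phi_S .
$$
Averaging the inequality $|\phi-\phi_S|\le(\sup_S\phi-\phi)+(\sup_S\phi-\phi_S)$ gives
\begin{equation}\label{eq:MOUO}
MO_S(\phi)\le 2\,UO_S(\phi).
\end{equation}
For a family $\mathcal S$ of such sets, $BMO(\Omega,\mathcal S)$ and $BUO(\Omega,\mathcal S)$ consist of the functions whose mean, respectively upper, oscillation is bounded over $\mathcal S$. The subscript ``loc'' means that, for each open $\Omega_0\subset\subset\Omega$, a bound is required only over those $S\in\mathcal S$ with $S\subset\subset\Omega_0$.

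For balls, the local BMO property of psh functions goes back to Brudnyi \cite{Brudnyi}, and Chen \cite{Chen} gave a proof through the Riesz decomposition. Benelkourchi, Jennane and Zeriahi \cite{BJZ} obtained a global bound, again on balls, for the Lelong class
$$
\mathcal L:=\Big\{\phi\in PSH(\mathbb C^n):\ \phi(z)\le c+\max_j\,\log(1+|z_j|)\ \text{ for some constant } c\Big\}.
$$
Chen and Wang \cite{CW} introduced the upper oscillation and settled the case of polydiscs. Denote by $\mathcal P$ the family of all polydiscs $P\subset\subset\Omega$. For $N>0$, the subfamily $\mathcal P_N$ of polydiscs of \emph{finite type $N$} is defined by the condition $\max_j r_j\le\min_j r_j^{1/N}$ on the radii.

\begin{theorem}[Chen--Wang]\label{th:main}
\begin{enumerate}
\item For every $N>0$,
$$PSH(\Omega)\subset BUO_{\rm loc}(\Omega,\mathcal P_N)\subset BMO_{\rm loc}(\Omega,\mathcal P_N).$$
\item If $n\ge2$, some psh function on the unit polydisc $\mathbb D^n$ is not in $BMO_{\rm loc}(\mathbb D^n,\mathcal P)$.
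\item If $\phi\in\mathcal L$, then $UO_P(\phi)<3^n$ for every polydisc $P\subset\mathbb C^n$. In particular, $\mathcal L\subset BUO(\mathbb C^n,\mathcal P)$.
\end{enumerate}
\end{theorem}

The proof in \cite{CW} splits $UO_P(\phi)$ into two terms by inserting the mean of $\phi$ over the Shilov boundary of $P$. One term is treated by $n$ applications of Harnack's inequality, the other by the convexity of boundary means and a barycenter lemma. Both are then bounded by a derivative estimate for convex functions of $n$ variables. The later treatments known to us, by Biard--Wu \cite{BW} and Deng--Yang--You \cite{DYY}, concern balls and keep this splitting.

The purpose of this note is to give a shorter proof of all three parts. It starts from the following observation:

\smallskip

\emph{If one allows a slightly larger polydisc, a single use of \eqref{eq:mean} bounds the whole upper oscillation by a difference of two suprema.}

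\smallskip

This difference is an increment of a convex function of one real variable, and parts (1) and (3) follow because the slopes of such a function increase. No boundary means, Poisson kernels, regularization or continuity with respect to the center are needed. For part (2) we use a function with separated variables, so that Fubini's theorem bounds the mean oscillation from below and no integral has to be computed.

The proof also determines the true size of the constant in part (3).

\begin{theorem}\label{th:log}
Let $c_n$ be the supremum of $UO_P(\phi)$ over all $\phi\in\mathcal L$ and all polydiscs $P\subset\mathbb C^n$. Then
$$
\tfrac12\log(2n)\le c_n\le\sqrt e\,\log(4n+2).
$$
\end{theorem}

\textbf{Remark}: (i) The tools are classical. Moving the center in \eqref{eq:mean} is the textbook route to Harnack's inequality, and it is also used to compare the definitions of the Lelong number (see e.g.\ \cite[Proposition 2.3]{DYY}). Reduction to a doubling inequality for suprema appears in \cite[Proposition 2.5]{Brudnyi}. The idea of controlling increments of suprema by convexity is taken from \cite{CW}. Their $n$-variable lemma differentiates along the same weighted dilations that we use, which are those defining Kiselman's directional Lelong numbers \cite{K94}.

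(ii) Upper bounds of order $\log n$ are known in related settings, by means of P\'olya and Remez type inequalities. See \cite{BJZ} for $\mathcal L$ on balls, and \cite[Corollary 1.10]{Brudnyi2} for logarithms of analytic functions on convex bodies.

(iii) Theorem 1.2 in the arXiv text of \cite{CW} asserts that $UO_A(\log|p|)\le\gamma\deg p$, with $\gamma<1.279$, for all polynomials $p$ and compact convex sets $A$. This cannot hold as stated: Proposition \ref{prop:example} contradicts it for $n\ge7$, since $\frac12\log14>1.31$. The last step of its proof, from segments to convex sets, omits the radial Jacobian of polar coordinates. Theorem \ref{th:main} does not depend on that assertion. The analogous obstruction to dimension-free Remez inequalities is pointed out in \cite[\S2]{NSV}.

\section{An instructive example}

For a polydisc $P$ and $s>0$, let $sP$ be the concentric polydisc whose radii are $s$ times those of $P$. We are going to bound $UO_P(\phi)$ by increments of $s\mapsto\sup_{sP}\phi$. In the following example these increments do not depend on $n$, so it shows what such a bound must cost in high dimension.

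\begin{proposition}\label{prop:example}
The function $\phi(z):=\log|z_1+\cdots+z_n|$ lies in $\mathcal L$ and satisfies
$$
{\sup}_{s\mathbb D^n}\,\phi=\log(ns),\qquad UO_{\mathbb D^n}(\phi)\ge\tfrac12\log(2n).
$$
\end{proposition}

\begin{proof}
Only the inequality needs proof. The coordinates are orthogonal in $L^2(\mathbb D^n)$ and each $|z_j|^2$ has mean $1/2$, so $e^{2\phi}$ has mean $n/2$. By concavity of the logarithm, $\phi_{\mathbb D^n}\le\frac12\log(n/2)$. Subtract this from $\sup_{\mathbb D^n}\phi=\log n$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{Two lemmas}
In both lemmas $\phi\in PSH(\Omega)$.

\begin{lemma}\label{lm:mean}
If $\theta>0$ and $P$ is a polydisc with $(1+2\theta)P\subset\subset\Omega$, then
$$
UO_P(\phi)\le(1+\theta)^{2n}\left({\sup}_{(1+2\theta)P}\,\phi-{\sup}_{\theta P}\,\phi\right).
$$
\end{lemma}

\begin{proof}
Put $A:=\sup_{(1+2\theta)P}\phi$. Given $w\in\theta P$, let $Q$ be the translate of $(1+\theta)P$ centered at $w$. By the triangle inequality, $P\subset Q\subset(1+2\theta)P$. Hence $A-\phi\ge0$ on $Q$, and \eqref{eq:mean} yields
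$$
UO_P(\phi)\le\frac1{|P|}\int_P(A-\phi)\le\frac1{|P|}\int_Q(A-\phi)\le(1+\theta)^{2n}\,(A-\phi(w)).
$$
Take the infimum over $w$.
\end{proof}

The second lemma is Hadamard's three circles theorem for weighted dilations. We include its standard proof.

\begin{lemma}\label{lm:convex}
Fix $\hat z\in\Omega$ and numbers $a_j,b_j>0$, and put
$$
P(s):=\{z:|z_j-\hat z_j|<b_js^{a_j},\ 1\le j\le n\},\qquad M(s):={\sup}_{P(s)}\,\phi .
$$
If $P(s_0)\subset\subset\Omega$, then $M(s)$ is a convex function of $\log s$ for $0<s\le s_0$.
\end{lemma}

\begin{proof}
Let $t_1<t_2\le\log s_0$, and let $\ell(t)$ be the affine function equal to $M(e^t)$ at $t_1$ and $t_2$. For $w\in\mathbb D^n$, the function
$$
v(\tau):=\phi(\hat z_1+b_1e^{a_1\tau}w_1,\dots,\hat z_n+b_ne^{a_n\tau}w_n)-\ell({\rm Re}\,\tau)
$$
is subharmonic (or $\equiv-\infty$) near the strip $t_1\le{\rm Re}\,\tau\le t_2$. It is bounded above on the strip and nonpositive on its edges. Therefore $v\le0$ on the strip: apply the maximum principle to $v+\varepsilon\,{\rm Re}(\tau^2)$, which tends to $-\infty$ at infinity there, and let $\varepsilon\to0+$. Taking $\tau=t\in[t_1,t_2]$ and the supremum over $w$, we get $M(e^t)\le\ell(t)$.
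\end{proof}

\subsection{Polydiscs of finite type}
By \eqref{eq:MOUO}, only the first inclusion in part (1) needs proof. Given $\Omega_0\subset\subset\Omega$, choose $0<\delta<1/3$ such that the compact set $K:=\overline{\Omega_0}+3\delta\,\overline{\mathbb D^n}$ lies in $\Omega$. After subtracting a constant, we have $\phi\le0$ on $K$. Every polydisc $Q\subset K$ with all radii at least $\delta^N$ satisfies
\begin{equation}\label{eq:large}
-\phi_Q\le L:=(\pi\delta^{2N})^{-n}\int_K|\phi|<\infty .
\end{equation}

Let $P\subset\Omega_0$ be a polydisc of type $N$, with center $\hat z$ and largest radius $\rho$. Its radii satisfy $\rho^N\le r_j\le\rho$. If $\rho\ge\delta$, then $UO_P(\phi)\le-\phi_P\le L$ by \eqref{eq:large}.

If $\rho<\delta$, write $r_j=\rho^{a_j}$ with $1\le a_j\le N$, and define $P(s)$ and $M(s)$ as in Lemma \ref{lm:convex}, with $b_j=1$. Then $P=P(\rho)$. Since $a_j\ge1$, we have $3P\subset P(3\rho)\subset P(3\delta)\subset K$. Since $a_j\le N$, the estimate \eqref{eq:large} applies to $P(\delta)$. Now Lemma \ref{lm:mean} with $\theta=1$, followed by Lemma \ref{lm:convex}, gives
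$$
4^{-n}\,UO_P(\phi)\le M(3\rho)-M(\rho)\le M(3\delta)-M(\delta)\le-\phi_{P(\delta)}\le L .
$$
In both cases $UO_P(\phi)\le4^nL$, and $L$ does not depend on $P$. This proves part (1).

\subsection{A counterexample}
Let $n\ge2$. Put $u(\zeta):=\sqrt{-\log|\zeta|}$ for $\zeta\in\mathbb D$, and
$$
\phi(z):=-u(z_1)\,u(z_2)=\sup_{\lambda>0}\ \tfrac12\left(\lambda\log|z_1|+\lambda^{-1}\log|z_2|\right),\qquad z\in\mathbb D^n.
$$
The first expression shows that $\phi$ is continuous with values in $[-\infty,0)$. The second, which comes from the arithmetic--geometric mean inequality, shows that $\phi$ is a supremum of psh functions. Hence $\phi$ is psh.

Write $D:=\frac12\mathbb D$. For $0<r<1/2$, the polydiscs $P_r:=r\mathbb D\times D^{n-1}$ are relatively compact in $\frac34\mathbb D^n$, and $\phi_{P_r}=-u_{r\mathbb D}\,u_D$. Moving the average over $z_1$ inside the absolute value, we obtain
$$
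MO_{P_r}(\phi)\ge\frac1{|D|}\int_D\left|u_{r\mathbb D}\,u-u_{r\mathbb D}\,u_D\right|
=u_{r\mathbb D}\,MO_D(u)\ge\sqrt{\log(1/r)}\;MO_D(u).
$$
As $MO_D(u)>0$, the right side tends to $\infty$ when $r\to0$. This proves part (2).

\medskip

\textbf{Remark}: For $n=2$, the counterexample of \cite{CW} is $\phi(zw,w)$. Undoing this substitution is what separates the variables. The function $\phi$ itself is not new; we recall it from B{\l}ocki's examples concerning maximal psh functions.

\subsection{Lelong class}
Let $\phi\in\mathcal L$ and let $P$ be any polydisc. By Lemma \ref{lm:convex} with $a_j=1$, the function $M(s):=\sup_{sP}\phi$ is convex in $\log s$ on $(0,\infty)$. Since $M(s)\le\log s+O(1)$ as $s\to\infty$, none of its slopes can exceed $1$. That is, $M(s')-M(s)\le\log(s'/s)$ for $s<s'$. By Lemma \ref{lm:mean},
\begin{equation}\label{eq:Lelong}
UO_P(\phi)\le(1+\theta)^{2n}\log(2+1/\theta)\qquad\text{for all }\theta>0 .
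\end{equation}
For $\theta=1/5$ the right side is $1.44^n\log7<2\cdot1.44^n<3^n$. This proves part (3) and completes the proof of Theorem \ref{th:main}. \qed

\section{Proof of Theorem \ref{th:log}}

The lower bound is Proposition \ref{prop:example}. For the upper bound, take $\theta=1/(4n)$ in \eqref{eq:Lelong} and use $(1+\theta)^{2n}\le e^{2n\theta}=\sqrt e$. \qed

\end{document}
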